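\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\begin{document}

\title{An elementary proof of Reynolds' theorem on indecomposable trees}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a very small, indecomposable action of the free group $F_n$ on an $\mathbb{R}$-tree. Reynolds proved that a finitely generated subgroup $H \leq F_n$ acts indiscretely on its minimal subtree exactly when $H$ has finite index, in which case its orbits are dense. We give a short, self-contained proof. It consists of two counting arguments with Lebesgue measure on an arc, together with ping-pong in the Cayley tree. It uses no structure theory of actions on $\mathbb{R}$-trees, no ergodic decomposition, and no passage to subgroups of finite index.
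\end{abstract}

\maketitle

\section{Introduction}

Fix an isometric action $G \curvearrowright T$ of a group on an $\mathbb{R}$-tree. In this paper an \emph{arc} is a segment with distinct endpoints, and two arcs \emph{overlap} if they share more than one point.

\begin{defn}[Guirardel \cite{Gui08}]
The action $G \curvearrowright T$ is \emph{indecomposable} if, given arcs $I$ and $J$, one can cover $J$ by a finite sequence of translates $g_1I,\dots,g_rI$ in which each term overlaps the next.
\end{defn}

Let $\overline{cv}_n$ be the space of very small $F_n$-trees, and write $T_H$ for the minimal subtree of a subgroup $H$ containing a hyperbolic element. Our purpose is to give a simpler proof of the main theorem of Reynolds \cite{Rey11}.

\vspace{.2cm}

\noindent \textbf{Theorem~\ref{T.Main}.} \emph{Let $T \in \overline{cv}_n$ be indecomposable, and let $H \leq F_n$ be finitely generated.}
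\begin{enumerate}
\item[(i)] \emph{If $H$ has infinite index, then every $H$-orbit in $T$ is discrete.}
\item[(ii)] \emph{If $H$ has finite index, then $T_H=T$ and every $H$-orbit is dense.}
\end{enumerate}
\emph{Thus, when $H$ contains a hyperbolic element, the action $H \curvearrowright T_H$ is indiscrete if and only if it has dense orbits, if and only if $H$ has finite index.}

\vspace{.2cm}

For stable trees of fully irreducible automorphisms this goes back to Bestvina--Feighn--Handel \cite{BFH97}. Reynolds deduces from the theorem that, for $T$ free and indecomposable, no finitely generated subgroup of infinite index carries a leaf of the dual lamination of $T$. These results are used in \cite{CHR15} and \cite{Rey12}.

The only earlier proof of the general statement that we know is that of \cite{Rey11}, which has five ingredients. Levitt's decomposition \cite{Lev94} reduces to the case where $H$ has dense orbits. Guirardel's finiteness theorem for ergodic length measures \cite{Gui00}, together with an identity of Gaboriau--Levitt--Paulin \cite[Proposition 6.1]{GLP94}, shows that the translates of $T_H$ do not overlap when $H$ is a free factor. Finally, M.~Hall's theorem makes $H$ a free factor in a subgroup of finite index, and a lemma of Guirardel shows that this subgroup still acts indecomposably.

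The proof below invokes none of these. Call an arc \emph{$H$-recurrent} if it has no subset of positive measure meeting each $H$-orbit at most once. We prove three statements.
\begin{enumerate}
\item If $H$ has an indiscrete orbit, then some arc is $H$-recurrent (Lemma~\ref{L.Exist}).
\item Two subgroups that generate their free product have no recurrent arc in common (Lemma~\ref{L.Exclude}).
\item Among sufficiently many cosets $gH$, there are two whose conjugates $gHg^{-1}$ generate their free product (Lemma~\ref{L.PingPong}).
\end{enumerate}
So an arc is $gHg^{-1}$-recurrent for only boundedly many cosets $gH$. For an arc with as many such cosets as possible, indecomposability makes this finite set of cosets $F_n$-invariant. Hence $H$ has finite index.

Several ideas are borrowed. Playing a measure count against the absence of relations is Reynolds' strategy. Lemma~\ref{L.Exclude} is a form of the inequality of \cite{GLP94} for independent generators, and its proof is the amenability argument familiar from the theory of cost \cite{Lev95, Gab00}. Lemma~\ref{L.Exist} is a weak substitute for the results of \cite{Lev94, Gui00}. Lemma~\ref{L.PingPong} is a variant of the finite width of quasiconvex subgroups \cite{GMRS98}. Lemma~\ref{L.Generate} is the chain argument of \cite{Gui08}, and Lemma~\ref{L.Trivial} is a case of a known fact \cite{LL03}. The last step is related to Guirardel's device, recorded in \cite{Rey11}, of intersecting translates of a subtree until they become transverse. The simplification comes from working with recurrent arcs in place of minimal subtrees, and from bounding the multiplicity of overlaps instead of eliminating them.

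\section{Background}

\subsection{$\mathbb{R}$-Trees}

We write $d$ for the metric of an $\mathbb{R}$-tree $T$, $[p,q]$ for the segment from $p$ to $q$, and $\mu$ for Lebesgue measure on segments. The \emph{center} of three points $p,q,r$, not necessarily distinct, is the unique point common to $[p,q]$, $[q,r]$ and $[p,r]$. Any other point lies on an even number of these three segments. If $H$ contains a hyperbolic element, then $T_H$ is the union of the axes of the hyperbolic elements of $H$.

As in \cite{Rey11}, an action is \emph{discrete} if all its orbits are discrete subsets of the tree, and \emph{indiscrete} otherwise. By homogeneity, an orbit $Hx$ fails to be discrete exactly when it contains points other than $x$ arbitrarily close to $x$.

A tree $T\in\overline{cv}_n$ is minimal, is not a point, and has cyclic (possibly trivial) arc stabilizers. We need nothing else from the definition of very small. We take $n \geq 2$, since $\mathbb{Z}$ acting on a line by translations is not indecomposable.

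\subsection{Free Groups}

Call subgroups $A,B \leq F_n$ \emph{independent} if they generate their free product. Then no product $b_ja_j\cdots b_1a_1$ of non-trivial elements $a_i\in A$, $b_i\in B$, with $j\geq 1$, is trivial. We use the following textbook facts; for the first, see \cite{Ser80}.
\begin{itemize}
\item If a group acts on a simplicial tree without inversions and with trivial edge stabilizers, then each vertex stabilizer is a free factor. A proper free factor of a finitely generated free group has smaller rank.
\item Each non-trivial element of $F_n$ lies in a unique maximal cyclic subgroup, and this subgroup is not normal.
\item (Helly) Finitely many pairwise intersecting subtrees of a simplicial tree have a common vertex.
\item (Ping-pong) Suppose $U,V$ are disjoint non-empty subsets of an $F_n$-set, with $aV\subseteq U$ and $bU\subseteq V$ for all non-trivial $a\in A$ and $b\in B$. Then $A$ and $B$ are independent.
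\end{itemize}

\section{Wandering Sets and Recurrent Arcs}

In this section $T$ is any $F_n$-tree in which each non-trivial element fixes at most one point. In particular, \emph{only countably many points of $T$ have non-trivial stabilizer}.

\begin{defn}
Let $H\leq F_n$. A subset of $T$ is \emph{$H$-wandering} if it meets each $H$-orbit in at most one point. An arc is \emph{$H$-recurrent} if all of its $H$-wandering Borel subsets have measure zero.
\end{defn}

If $I$ is $H$-recurrent, then every subarc of $I$ is $H$-recurrent, $I$ is recurrent for every subgroup containing $H$, and $gI$ is $gHg^{-1}$-recurrent for every $g \in F_n$.

\subsection{Finding a Recurrent Arc}

\begin{lemma}\label{L.Exist}
Let $H\leq F_n$ be finitely generated. If some orbit $Hx$ is not discrete, then $T$ contains an $H$-recurrent arc.
\end{lemma}

\begin{proof}
Choose $h_0\in H$ with $h_0x\neq x$, and suppose that $[x,h_0x]$ is not $H$-recurrent. We will find a proper free factor $H'$ of $H$ such that $H'x$ is not discrete. The lemma then follows by induction on the rank of $H$.

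Let $W\subseteq[x,h_0x]$ be an $H$-wandering Borel set of positive measure. Discard from $W$ the countably many points that have non-trivial stabilizer or are centers of three points of $Hx$. Now $W$ misses $Hx$, and the translates $hW$, $h\in H$, are pairwise disjoint. Fix a basis $S$ of $H$, and for $w\in W$ put
\[
E(w):=\{(h,s)\in H\times S : w\in[hx,hsx]\}.
\]
Disjointness of the translates gives
\[
\int_W \#E(w)\,d\mu(w)=\sum_{s\in S}\sum_{h\in H}\mu\bigl(h^{-1}W\cap[x,sx]\bigr)\leq\sum_{s\in S}d(x,sx)<\infty .
\]
So $E(w)$ is finite for uncountably many $w$. As $H\times S$ has only countably many finite subsets, there are distinct $w,w'\in W$ for which $E(w)=E(w')$ is finite.

Any $p,q\in Hx$ are joined by a finite chain of segments of the form $[hx,hsx]$. Since $w$ is not the center of three points of $Hx$, induction on the length of the chain shows that $w\in[p,q]$ if and only if $w$ lies on an odd number of terms of the chain. The same holds for $w'$, so
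\begin{equation}\label{E.Parallel}
w\in[p,q]\iff w'\in[p,q]\qquad\text{for all } p,q\in Hx .
\end{equation}

Let $Y$ be the $H$-invariant subtree formed by the segments $[hx,hsx]$. Because $E(w)$ is finite, $Hw$ meets each of these segments, and hence each arc of $Y$, in a finite set. Cutting $Y$ along $Hw$ therefore gives a bipartite simplicial $H$-tree. Its vertices are the points of $Hw$ and the components of $Y-Hw$, with a point $p$ joined to a component $C$ when $C\cup\{p\}$ is connected. Edge stabilizers are trivial, since $w$ has trivial stabilizer. So the stabilizer of the component containing $x$, namely
\[
H':=\{h\in H : [x,hx]\cap Hw=\emptyset\},
\]
is a free factor of $H$. It is proper, because $w\in[x,h_0x]$.

If $h\in H-H'$, then $[x,hx]$ contains $gw$ for some $g\in H$. By \eqref{E.Parallel}, applied to $g^{-1}x$ and $g^{-1}hx$, it also contains $gw'$, so $d(x,hx)\geq d(w,w')$. Thus all points of $Hx$ close enough to $x$ lie in $H'x$, and $H'x$ is not discrete.
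\end{proof}

\subsection{Independent Subgroups}

\begin{lemma}\label{L.Exclude}
If $A,B\leq F_n$ are independent, then no arc is both $A$-recurrent and $B$-recurrent.
\end{lemma}

\begin{proof}
Suppose that $I$ is such an arc, and identify it isometrically with $[0,L]\subseteq\mathbb{R}$. Say that $g\in F_n$ \emph{lowers} $p\in I$ if $gp\in I$ and $gp<p$. The points of $I$ lowered by no element of $A$ form an $A$-wandering Borel set, which has measure zero. So there is a finite set $A_0\subseteq A$ such that the set $I_A$ of points lowered by some element of $A_0$ has measure greater than $3L/4$. Choose $B_0\subseteq B$ and $I_B$ in the same way.

Write $A_0\cup B_0=\{g_1,\dots,g_m\}$. On $I\cap g_i^{-1}I$, the element $g_i$ agrees with an isometry $t\mapsto\pm t+c_i$ of $\mathbb{R}$. Let $P_k$ be the set of products of at most $k$ of these $m$ isometries of $\mathbb{R}$. Every member of $P_k$ has the form $t\mapsto\pm t+\sum n_ic_i$ with integers $|n_i|\leq k$, so $\#P_k\leq 2(2k+1)^m$. As this bound is polynomial in $k$, we can fix $k$ with $\#P_{k+1}\leq\frac32\#P_k$.

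For $t\in\mathbb{R}$, define a finite directed graph $\Gamma_t$ with vertex set $P_{k+1}t\cap I$. For each $p\in P_kt\cap I_A$, choose one $a\in A_0$ lowering $p$, and draw an \emph{$A$-edge} from $p$ to the vertex $ap$. For each $p\in P_kt\cap I_B$, draw one \emph{$B$-edge} likewise. Let $v(t)$ and $e(t)$ be the numbers of vertices and edges; they do not depend on the choices. For all but finitely many $t$, distinct members of $P_{k+1}$ take distinct values at $t$. Hence
\[
\int_{\mathbb{R}} v(t)\,dt=L\cdot\#P_{k+1}\leq\tfrac32L\cdot\#P_k<\bigl(\mu(I_A)+\mu(I_B)\bigr)\cdot\#P_k=\int_{\mathbb{R}} e(t)\,dt .
\]
So $e(t)>v(t)$ for uncountably many $t$. Choose such a $t$ for which every vertex of $\Gamma_t$ has trivial stabilizer in $F_n$; this condition excludes only countably many $t$.

Having more edges than vertices, $\Gamma_t$ contains an embedded cycle (ignoring directions), possibly of length two. Every edge points from a larger vertex to a smaller one, so both edges of the cycle at its largest vertex are outgoing. One of them is therefore an $A$-edge and the other a $B$-edge. Cut the cycle into maximal paths of a single type. The types alternate, and the endpoints of each path are distinct, so they differ by a non-trivial element of $A$ or of $B$, according to the type. Going once around the cycle, we obtain a product $b_ja_j\cdots b_1a_1$ of non-trivial elements that fixes a vertex. This product is trivial, contrary to independence.
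\end{proof}

\section{Indecomposable Trees}

\subsection{Overlaps}

Indecomposability enters the proof of part (i) only through the next lemma.

\begin{lemma}\label{L.Generate}
Let $T\in\overline{cv}_n$ be indecomposable, and let $I\subseteq T$ be an arc. Then $F_n$ is generated by the elements $f$ such that $fI$ overlaps $I$.
\end{lemma}

\begin{proof}
Let $G$ be the subgroup generated by these elements. Note that $gG=g'G$ whenever $gI$ overlaps $g'I$. Suppose $g\notin G$, so that $I$ and $gI$ share at most one point. Extend the shortest segment between them (possibly a point) a little way into each, to get an arc $J$ overlapping both. Cover $J$ by translates $g_1I,\dots,g_rI$, each overlapping the next. Then $I$ overlaps some $g_iI$, and $gI$ overlaps some $g_jI$. So $G=g_iG=g_jG=gG$, a contradiction.
\end{proof}

\begin{lemma}\label{L.Trivial}
If $T\in\overline{cv}_n$ is indecomposable, then each non-trivial element of $F_n$ fixes at most one point of $T$.
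\end{lemma}

\begin{proof}
Otherwise some $g\neq1$ fixes an arc $I$ pointwise. Let $C$ be the maximal cyclic subgroup containing $g$. If $fI$ overlaps $I$, then $g$ and $fgf^{-1}$ both lie in the cyclic stabilizer of the arc $I\cap fI$, so $fCf^{-1}=C$. By Lemma~\ref{L.Generate}, $C$ is normal in $F_n$, which is impossible.
\end{proof}

\subsection{Proof of the Main Result}

The remaining ingredient concerns only the free group.

\begin{lemma}\label{L.PingPong}
For each finitely generated $H\leq F_n$ there is a number $N$ such that, among any $N+1$ distinct left cosets of $H$, there are two, $gH$ and $g'H$, with $gHg^{-1}$ and $g'Hg'^{-1}$ independent.
\end{lemma}

\begin{proof}
Let $X$ be a Cayley tree of $F_n$, and let $D$ be the vertex set of a finite subtree containing $1$ and a generating set of $H$. Then $HD$ is the vertex set of an $H$-invariant subtree $X_H$. Put $N:=\#D$. If a vertex $v$ lies in $gX_H$, then $gH=vu^{-1}H$ for some $u\in D$. So $v$ lies in $gX_H$ for at most $N$ cosets $gH$. By Helly's property, among any $N+1$ cosets there are two for which $gX_H$ and $g'X_H$ are disjoint.

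Removing an edge between these two subtrees divides the vertices of $X$ into halves $U$ and $V$, containing those of $gX_H$ and $g'X_H$ respectively. Nearest-point projection onto $gX_H$ commutes with $gHg^{-1}$ and sends all of $V$ to a single vertex. Every non-trivial $a\in gHg^{-1}$ moves that vertex, so $aV\cap V=\emptyset$, that is, $aV\subseteq U$. Symmetrically, $bU\subseteq V$ for every non-trivial $b\in g'Hg'^{-1}$. Now apply ping-pong.
\end{proof}

\begin{theorem}[Reynolds \cite{Rey11}]\label{T.Main}
Let $T \in \overline{cv}_n$ be indecomposable, and let $H \leq F_n$ be finitely generated.
\begin{enumerate}
\item[(i)] If $H$ has infinite index, then every $H$-orbit in $T$ is discrete.
\item[(ii)] If $H$ has finite index, then $T_H=T$ and every $H$-orbit is dense.
\end{enumerate}
Thus, when $H$ contains a hyperbolic element, the action $H \curvearrowright T_H$ is indiscrete if and only if it has dense orbits, if and only if $H$ has finite index.
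\end{theorem}

\begin{proof}
(i) By Lemma~\ref{L.Trivial}, the results of Section 3 apply to $T$. Suppose that some $H$-orbit is not discrete. For an arc $I$, put
\[
\mathcal{C}(I):=\{gH\in F_n/H : I \text{ is } gHg^{-1}\text{-recurrent}\}.
\]
Then $\mathcal{C}(fI)=f\mathcal{C}(I)$ for $f\in F_n$, and $\mathcal{C}(J)\supseteq\mathcal{C}(I)$ for every subarc $J\subseteq I$. Lemmas~\ref{L.Exclude} and~\ref{L.PingPong} give $\#\mathcal{C}(I)\leq N$ for all $I$. Choose $I$ with $\#\mathcal{C}(I)$ maximal; by Lemma~\ref{L.Exist}, $\mathcal{C}(I)$ is non-empty.

If $fI$ overlaps $I$, then $\mathcal{C}(I\cap fI)$ contains both $\mathcal{C}(I)$ and $f\mathcal{C}(I)$, so maximality forces $f\mathcal{C}(I)=\mathcal{C}(I)$. By Lemma~\ref{L.Generate}, such elements $f$ generate $F_n$. Hence $\mathcal{C}(I)$ is a non-empty $F_n$-invariant subset of $F_n/H$, and so is all of $F_n/H$. Therefore $H$ has index at most $N$.

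(ii) Each hyperbolic element has a power in $H$ with the same axis, so $T_H=T$. By indecomposability the translates of any arc cover $T$, so every $F_n$-orbit meets every arc and is dense. An $F_n$-orbit is a finite union of $H$-orbits, so $T$ is a finite union of closures of $H$-orbits. For an isometric action, any two orbit closures are equal or disjoint. As $T$ is connected, every $H$-orbit closure equals $T$.

The last assertion follows from (i) and (ii), since a dense subset of a tree with more than one point is not discrete.
\end{proof}

\end{document}
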